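\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Almost-K\"ahler Berezin--Toeplitz quantization]
{Identification of the almost-K\"ahler Berezin--Toeplitz deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Berezin--Toeplitz star-product of an almost-K\"ahler manifold directly, by a local algebraic recursion. It is natural and equivalent to the Fedosov-type star-product of Karabegov and Schlichenmaier, and the product of covariant symbols is given by their construction with another normalization. We also identify, to all orders, the Toeplitz algebra of any isolated Landau level of a magnetic Laplacian with nondegenerate field.
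\end{abstract}
\subjclass[2020]{Primary: 53D55; Secondary: 53D50, 81S10, 53C15, 58J50}
\keywords{deformation quantization, star product, almost-K\"ahler manifold, Toeplitz operator, Landau level}
\maketitle

\section{Introduction}\label{S:intro}
Let $(M,\omega)$ be a symplectic manifold with Poisson bracket $\{f_1,f_2\}=\omega^{jl}\p_jf_1\p_lf_2$. A star-product on $M$ \cite{BFFLS} is an associative $\C[[\nu]]$-bilinear product on $C^\infty(M)[[\nu]]$ of the form
\begin{equation}\label{E:star}
f_1\star f_2=\sum_{r\ge0}\nu^rC_r(f_1,f_2),
\end{equation}
where the $C_r$ are bidifferential operators, $C_0$ is the pointwise product, and $C_1(f_1,f_2)-C_1(f_2,f_1)=i\{f_1,f_2\}$. It is called natural \cite{GR} if $C_r$ has order at most $r$ in each argument. An equivalence of star-products is an algebra isomorphism $Id+\nu E_1+\dots$ given by differential operators. A complete invariant of equivalence is the Fedosov class, an element of $[\omega]+\nu H^2(M,\C)[[\nu]]$ (see \cite{Fedbook}). Up to a normalizing factor it is Deligne's characteristic class \cite{Del}, \cite{N1}.

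On a closed K\"ahler manifold with a prequantum line bundle $L$, the Toeplitz operators on the holomorphic sections of $L^k$ give rise to the Berezin--Toeplitz star-product, with $\nu=1/k$ \cite{BMS}, \cite{Sch}. Hawkins found its class from the index theorem \cite{H}. The product itself was identified in \cite{KS1}, together with the product of Berezin's covariant symbols. That identification rests on separation of variables, and hence on the existence of holomorphic coordinates.

On an almost-K\"ahler manifold Borthwick and Uribe \cite{BU} replaced the holomorphic sections by the lowest cluster of eigensections of the Bochner Laplacian, discovered in \cite{GU}. The existence of the corresponding star-product was proved in \cite{ILMM} and \cite{Kor1}, following the treatment of the spin$^c$ Dirac operator by Ma and Marinescu \cite{MM2}. Charles \cite{Ch1} showed for a general class of such quantizations that $C_r$ has total order at most $2r$. The operator $C_1$ is known (see \cite{I}, \cite{Ch2}). The higher clusters, or Landau levels, were studied by Kordyukov \cite{Kor2} and Charles \cite{Ch2}, \cite{Ch3}. They constructed the Toeplitz algebras and calculated their products at leading orders, and \cite{Ch2} relates the higher levels to twisted lowest ones.

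Karabegov and Schlichenmaier \cite{KS} asked for a direct description of the deformation quantization attached to \cite{BU}. They constructed by Fedosov's method a star-product $\ast$ on every almost-K\"ahler manifold and calculated the first nontrivial coefficient of its class. The relation of $\ast$ to the operators was left open.

The purpose of this paper is to give the direct description and to determine this relation. We show that the Borthwick--Uribe star-product $\star$ is given by
\[
(f_1\star f_2)(x)=\tau_x^{-1}\bigl(\tau_x(f_1)\circ\tau_x(f_2)\bigr)(0),
\]
where $\circ$ is the Wick product of $T_xM$ and $\tau_x$ is an operator on Taylor series, calculated from the jets of $(\omega,J)$ at $x$ by the recursion (\ref{E:H})--(\ref{E:direct}). This formula defines a star-product on every almost-K\"ahler manifold, closed or not, quantizable or not. The product $\star$ is equivalent to $\ast$, and it is natural: $C_r$ has order exactly $r$ in each argument (Theorems \ref{T:formal}, \ref{T:toep} and \ref{T:nat}). The product of covariant symbols is not merely equivalent to a product of the type considered in \cite{KS}. It is equal to one, and only the normalization of the Fedosov connection has to be changed (Theorem \ref{T:ber}).

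The method applies to any Riemannian metric, any auxiliary bundle and potential, and any isolated Landau level. Such a level determines a vector bundle $F$, and we prove that its Toeplitz algebra is, to all orders, the algebra of \cite{KS} twisted by $F$. If $F$ is a line bundle, we obtain a star-product whose class is exactly
\begin{equation}\label{E:class}
[\omega]+\pi\nu\bigl(c_1(M)+2c_1(F)\bigr),
\end{equation}
and we determine when it is natural. In the K\"ahler case (\ref{E:class}) agrees with the formula of \cite{H}. One can expect the index argument of \cite{H} to give the class on other closed manifolds too, but it gives no information on the operators $C_r$.

Several of our tools come from earlier work. Fock bundles with Fedosov connections were used on K\"ahler manifolds in \cite{K1} and \cite{CLL}. The link between Fedosov connections and symplectic exponential maps is due to Emmrich and Weinstein \cite{EW}. The reduction in Section \ref{S:red} is a formal version of adiabatic perturbation theory (see \cite{PST}). The recursion in Section \ref{S:rec} is a partial Birkhoff normal form, like those constructed near magnetic wells in \cite{RV} and \cite{Mo}. The idea of testing naturality on formal oscillatory exponentials is taken from \cite{K2}.

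\section{Fedosov's construction on the Fock bundle}\label{S:fed}
In this section we recall the construction of \cite{KS}, allowing for a twisting bundle and an arbitrary normalization, and calculate its class.

Let $(M,J,\omega)$ be a connected almost-K\"ahler manifold of dimension $2n$ with the Riemannian metric $g(X,Y)=\omega(X,JY)$. (Our $J$ is opposite to that of \cite{KS}; the star-product depends only on $\omega$ and $g$.) Let $\nabla$ be Yano's connection, as in \cite{KS}. We shall use only that $\nabla\omega=\nabla g=0$.

Set $\nu=t^2$. The Wick algebra $W_x$ consists of the formal series in $t$ and in linear coordinates $y^j$ on $T_xM$, with the product
\[
a\circ b=\exp\Bigl(\frac\nu2(g^{jl}+i\omega^{jl})\frac{\p^2}{\p y^j\p y'^l}\Bigr)a(y)b(y')\Big|_{y'=y}.
\]
We give $y^j$ and $t$ degree one, denote by $a^{(m)}$ the component of degree $m$, and write $a=O(m)$ if $a$ has no components of degree less than $m$. Put $\sigma(a)=a|_{y=0}$ and $\Delta=\frac14g^{jl}\p^2/\p y^j\p y^l$. Fedosov's operators are $\delta=dx^j\wedge\p/\p y^j$ and its standard homotopy $\delta^{-1}$, so that $\delta\delta^{-1}+\delta^{-1}\delta=Id$ on forms of positive degree.

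Let $z^1,\dots,z^n$ be complex linear functions of $y$ such that $\omega_x=i\sum dz^j\wedge d\bar z^j$. The Fock space $\cF_x=\C[z/t]$ has the usual inner product, and $W_x$ acts faithfully on $\cF_x[[t]]$, with $z^j$ acting by multiplication and $\bar z^j$ as $\nu\p/\p z^j$. Complex conjugation corresponds to the adjoint, and $\sigma(a)=\langle a1,1\rangle$.

Using the torsion and the curvature of $\nabla$, define
\begin{gather*}
\theta=\omega_{jl}y^jdx^l,\qquad T=\tfrac12\omega_{j\alpha}T^\alpha_{lm}y^jdx^l\wedge dx^m,\\
R=\tfrac14\omega_{j\alpha}R^\alpha_{plm}y^jy^pdx^l\wedge dx^m.
\end{gather*}
One has $\frac i\nu\ad\theta=\delta$, $\nabla\theta=T$, $\theta\circ\theta=-i\nu\omega$, and $\nabla^2=-\frac i\nu\ad R$ on $W$. Since $R$ is bilinear in $z$ and $\bar z$, it annihilates $1\in\cF$. Therefore the curvature of $\nabla$ on $\cF$ is $-\frac i\nu R$.

Let $F$ be a Hermitian vector bundle with a unitary connection of curvature $R^F$. Denote by $\mathfrak g$ the space of sections of $W\otimes\End F$ of the form $a_0(y)Id+\nu a_1$. It is closed under $\frac i\nu[\cdot,\cdot]$, and for $S\in\mathfrak g$ the operator $\frac i\nu\ad S$ preserves $W\otimes\End F$. For a $\mathfrak g$-valued one-form $r=O(2)$ consider the connection
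\[
\tilde D_r=\nabla-\frac i\nu(\theta+r)
\]
on $\cF\otimes F((t))$. The identities above give
\begin{equation}\label{E:curv}
\tilde D_r^2=\frac i\nu\omega+\frac i\nu\Bigl(\delta r-T-R-i\nu R^F-\nabla r+\frac i\nu r\circ r\Bigr).
\end{equation}
We call $r$ a \emph{Fedosov form} if $\tilde D_r^2=\frac i\nu\omega$, that is, if
\begin{equation}\label{E:fed}
\delta r=T+R+i\nu R^F+\nabla r-\frac i\nu r\circ r.
\end{equation}
For the trivial line bundle this is the equation of \cite[Theorem 3.1]{KS}.

The following facts are standard, and the proofs in \cite{Fedbook} and \cite{KS} apply without change. A Fedosov form is determined by its normalization $\delta^{-1}r$, through the recursion
\[
r=\delta(\delta^{-1}r)+\delta^{-1}\Bigl(T+R+i\nu R^F+\nabla r-\frac i\nu r\circ r\Bigr),
\]
and there is one with $\delta^{-1}r=0$. The map $\sigma$ is a bijection from the algebra of sections of $W\otimes\End F$ which commute with $\tilde D_r$ (the flat sections) onto $C^\infty(M,\End F)[[t]]$. Thus $r$ defines a product on the latter space. We denote it by $\ast_F$ if $\delta^{-1}r=0$. This product involves only integral powers of $\nu$. For the trivial line bundle with the trivial connection it is the product $\ast$ of \cite{KS}.

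\begin{lemma}\label{L:gauge}
Let $r$ be a Fedosov form and let $S\in\mathfrak g$ be homogeneous of degree $m\ge3$, with $\sigma(S)=0$. Then $e^{-iS/\nu}\tilde D_re^{iS/\nu}=\tilde D_{r'}$, where $r'$ is a Fedosov form and
\[
\delta^{-1}r'=\delta^{-1}r+S+O(m+1).
\]
Consequently there is a $t$-adically convergent product $G$ of such exponentials for which $G^{-1}\tilde D_rG$ has normalization zero.
\end{lemma}
\begin{proof}
Conjugation does not change the scalar curvature form $\frac i\nu\omega$. One has
\[
r'=r-\sum_{j\ge0}\frac1{(j+1)!}\Bigl(-\frac i\nu\ad S\Bigr)^j[\tilde D_r,S]=r+\delta S+O(m),
\]
and all the terms are $\mathfrak g$-valued. This proves the first statement. For the second, take $S=-(\delta^{-1}r)^{(m)}$ successively for $m=3,4,\dots$.
\end{proof}

The next proposition completes the calculation of \cite[Section 4]{KS}. For the comparison of Wick and Weyl curvatures see also \cite{BD}.

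\begin{proposition}\label{P:class}
If $F$ is a line bundle, the Fedosov class of $\ast_F$ is {\rm(\ref{E:class})}.
\end{proposition}
\begin{proof}
The operator $e^{-\nu\Delta}$ commutes with $\delta$ and $\nabla$ and takes $\circ$ to the Weyl product $\circ'$. It fixes $T$ and sends $R$ to $R-\nu\Delta R$. Hence $\ast_F$ is equivalent to the product defined by the connection $-\delta+\nabla-\frac i\nu\ad_{\circ'}r'$, where $r'=e^{-\nu\Delta}r$. By (\ref{E:fed}) the Weyl curvature of this connection is
\[
\omega+\delta r'-T-R-\nabla r'+\frac i\nu r'\circ'r'=\omega-\nu\Delta R+i\nu R^F.
\]
(The quadratic part of $r'^{(2)}$ can be absorbed in $\nabla$. This removes the torsion and leaves the Weyl curvature unchanged.) The Fedosov class is the class of this form. If $\hat R$ is the curvature matrix of $\nabla$, then
\[
-\Delta R=\tfrac14\tr(J\hat R)=\tfrac i2\tr(\hat R|_{T^{1,0}M}),
\]
which represents $\pi c_1(M)$. The form $iR^F$ represents $2\pi c_1(F)$.
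\end{proof}

\section{A flat connection on wave packets}\label{S:flat}
In this section we attach to differential operators on $L^k\otimes A$ flat sections of a bundle of formal algebras. Here $A$ is a Hermitian vector bundle with a unitary connection, and $L$ is a Hermitian line bundle with a connection of curvature $-i\omega$. The resulting formulas do not involve $L$, so it suffices that $L$ exists locally, which is always the case. Inner products are taken with respect to the Liouville measure.

Let $q^j$ be linear coordinates on $T_xM$. Compose $\exp_x$ with Moser's isotopy from $\omega_x$ to $\exp_x^*\omega$, defined by linear interpolation and the radial primitive. We obtain a chart $\Phi_x$ near $0\in T_xM$, depending smoothly on $x$, such that
\[
\Phi_x(0)=x,\qquad d\Phi_x(0)=Id,\qquad\Phi_x^*\omega=\omega_x.
\]
Its Taylor coefficients are calculated recursively from the jets of $\omega$ and $g$ at $x$. We trivialize $L$ and $A$ by parallel transport along the rays. A section $\psi$ of $L^k\otimes A$ then becomes a function $\psi_x(q)$ with values in $L_x^k\otimes A_x$.

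For $\nu=1/k$ the connection of $L^k$ is $d-\frac i{2\nu}\omega_{jl}q^jdq^l$. Introduce the operators
\[
y^j=\frac{q^j}2+i\nu\omega^{jl}\frac\p{\p q^l},\qquad
\eta^j=\frac{q^j}2-i\nu\omega^{jl}\frac\p{\p q^l}.
\]
They satisfy $[y^j,y^l]=-[\eta^j,\eta^l]=i\nu\omega^{jl}$ and $[y^j,\eta^l]=0$, and
\begin{equation}\label{E:qeta}
q=y+\eta,\qquad\nabla^{L^k}_j=\frac i\nu\omega_{jl}\eta^l.
\end{equation}
Let $\cE_x$ be the space of functions $P(q/t)e^{-|q|^2/4\nu}$, where $P$ is an $A_x$-valued polynomial, with the $L^2$ product in the variable $q/t$. Denote by $\zeta^j$ the same linear functions of $\eta$ as the $z^j$ are of $y$. The operators $\bar z^j$ and $\zeta^j$ annihilate the Gaussian, and $[\zeta^j,\bar\zeta^l]=\nu\delta^{jl}$. Hence
\[
\cE=\cF\otimes\cG,\qquad\cG=\C[\bar\zeta/t]\otimes A=\bigoplus_{p\ge0}\cG^p,
\]
where $p$ is the degree in $\bar\zeta$. The connections on $TM$ and $A$ induce a unitary connection $\nabla$ on $\cE$ which respects these decompositions.

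Denote by $\cA$ the algebra of series $\sum y^\alpha t^jb_{\alpha j}$, where each $b_{\alpha j}$ is a smooth endomorphism of $\cG$ which changes $p$ by a bounded amount. The product is $\circ$ combined with composition, and the $b_{\alpha j}$ have degree zero. The algebra $\cA$ acts faithfully on $\cE[[t]]$. It has an automorphism $\iota$ which fixes $y$, changes the sign of $t$, and conjugates the coefficients by $(-1)^p$. Note that $\iota$ fixes $\eta$ and $\nu$.

Let $\cD$ be the algebra of families $B=(B_k)$ of differential operators on $L^k\otimes A$ generated by $k^{-1/2}$, the sections of $\End A$, and the operators $k^{-1/2}\nabla_X$, where $X$ is a vector field. Write $B_k$ in the chart $\Phi_x$, replace $k^{-1/2}$ by $t$ and the coefficients by their Taylor series, and use (\ref{E:qeta}). This defines a homomorphism $B\mapsto\hat B$ from $\cD$ to $\cA$. It respects adjoints, since $\Phi_x$ preserves the volume. For a function $f$ one has $\hat f=f_x(y+\eta)$, where $f_x$ is the Taylor series of $f\circ\Phi_x$.

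\begin{proposition}\label{P:flat}
There is a unitary $\iota$-invariant connection
\[
\DD=\nabla-\frac i\nu h(y)+\beta
\]
on $\cE((t))$ such that $\DD^2=\frac i\nu\omega$ and $[\DD,\hat B]=0$ for all $B\in\cD$. Here $h=\theta+O(2)$ is a one-form with values in scalar series in $y$, and $\beta$ is an $\cA$-valued one-form.
\end{proposition}
\begin{proof}
Fix $k$ and differentiate with respect to $x$ while keeping the point $x'=\Phi_x(q)$ fixed. This is a flat connection on the sections of the pull-back of $L^k\otimes A$ by $(x,q)\mapsto x'$. It commutes with every differential operator acting in $x'$.

To calculate it, take a curve $x(\epsilon)$ and identify the fibres of $TM$, $L$ and $A$ along it by parallel transport. Write $\p_\epsilon\Phi=d\Phi_x(\Xi)$, so that $\Xi$ is a symplectic vector field on $T_xM$ with $\Xi(0)=\dot x$. The pull-back of the connection of $L$ to the $(\epsilon,q)$-space is
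\[
d-i\bigl(\tfrac12\omega_{jl}q^jdq^l+h\,d\epsilon\bigr),\qquad h(0)=0.
\]
Its curvature is $-i\Phi^*\omega$, whence $\p_jh=\omega_{jl}\Xi^l$ and $h=\theta(\dot x)+O(2)$. Our connection is $\nabla_{\p_\epsilon}-\nabla_\Xi$. By (\ref{E:qeta}) it equals
\begin{equation}\label{E:groth}
\p_\epsilon-\frac i\nu\bigl(h(q)-\p_jh(q)\eta^j\bigr)+b(q),
\end{equation}
where $b$ is a skew-Hermitian matrix coming from $A$. It is unitary because $\Xi$ has zero divergence.

Define $\DD$ by (\ref{E:groth}), omitting the factor $L^k_x$. This factor has curvature $-\frac i\nu\omega$, so $\DD^2=\frac i\nu\omega$. This identity and the commutation with $B_k$ hold for all $k$ and are polynomial in $k^{\pm1/2}$. They therefore hold for the Taylor series with formal $t$. Finally, since $\eta\in t\cA$,
\[
h(y+\eta)-\p_jh(y+\eta)\eta^j\equiv h(y)\pmod{\nu\cA},
\]
which gives the required form of $\DD$.
\end{proof}

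\section{Reduction to a Landau level}\label{S:red}
Let $g_0$ be any Riemannian metric on $(M,\omega)$. Write $\omega=g_0(j_0\,\cdot,\cdot)$ and take for $J$ the orthogonal factor in the polar decomposition of $j_0$. For Hermitian sections $V,V'$ of $\End A$ consider the magnetic Laplacian
\begin{equation}\label{E:lap}
H_k=\frac1{2k}\nabla^*\nabla+V+\frac1kV'
\end{equation}
on $L^k\otimes A$, where the adjoint is defined by $g_0$ and the Liouville measure. If $\pm i\mu_j$, $\mu_j>0$, are the eigenvalues of $j_0(x)$, then in suitable unitary coordinates the component of $\hat H$ of degree zero is
\[
H_0=\sum_j\mu_j\Bigl(\frac{\bar\zeta^j\zeta^j}\nu+\frac12\Bigr)+V(x).
\]
It is an endomorphism of $\cG_x$ preserving each $\cG_x^p$. Let $\Sigma$ be the closure of the union of its spectra over $x\in M$.

An \emph{isolated Landau level} is given by an interval $[\lambda_-,\lambda_+]$ which meets $\Sigma$ and whose end points are not in $\Sigma$. The corresponding spectral projection $P_0$ of $H_0$ has as its range a subbundle $F\subset\cG$ of finite rank. We equip $F$ with the connection $P_0\nabla$. Then $P_0\cA P_0$ is the algebra of sections of $W\otimes\End F$.

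The \emph{Borthwick--Uribe case} is the case where $g_0=g$, $A=\C$, $V=V'=0$, and the level is $n/2$. Here $F=\cG^0$ is the trivial line bundle with the trivial connection.

Let $\Gamma$ be the circle with diameter $[\lambda_-,\lambda_+]$. For $\lambda\in\Gamma$ the element $\lambda-\hat H$ is invertible in $\cA$ by the Neumann series. By the resolvent identity,
\[
\hat P=\frac1{2\pi i}\int_\Gamma(\lambda-\hat H)^{-1}d\lambda=P_0+O(1)
\]
is a self-adjoint idempotent. Since $[\DD,\cdot]$ is a derivation of $\cA$ which annihilates $\hat H$, we have $[\DD,\hat P]=0$. There exists $U\in\cA$ such that
\begin{equation}\label{E:U}
U=UP_0=P_0+O(1),\quad U^*U=P_0,\quad UU^*=\hat P,\quad\iota(U)=U.
\end{equation}
Indeed, take $U=\hat PP_0(P_0\hat PP_0)^{-1/2}$, the square root being given by the binomial series in $P_0\cA P_0$. Then $\hat P-UU^*$ is an idempotent which is $O(1)$, so it vanishes.

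\begin{theorem}\label{T:formal}
Let $U$ satisfy {\rm(\ref{E:U})}. Then $U^*\DD U=\tilde D_r$ for a self-adjoint Fedosov form $r$, and $U^*\hat BU$ is a flat section for every $B\in\cD$. If $F$ is a line bundle, there is a unique star-product $\star$ on $M$ such that
\begin{equation}\label{E:def}
\hat P\hat f_1\hat P\hat f_2\hat P=\hat P\,\widehat{f_1\star f_2}\,\hat P.
\end{equation}
It is equivalent to $\ast_F$, and its class is {\rm(\ref{E:class})}.
\end{theorem}
\begin{proof}
On sections of $\cF\otimes F$ one has
\[
U^*\DD U=P_0\nabla-\frac i\nu h+U^*\Bigl([\nabla,U]-\frac i\nu[h,U]+\beta U\Bigr)P_0.
\]
Since $h$ is scalar, $[h,U]$ is divisible by $\nu$, and the last term has values in $P_0\cA P_0$. Thus $U^*\DD U=\tilde D_r$, where $r\equiv h-\theta$ modulo $\nu$. In particular $r$ is $\mathfrak g$-valued and $r=O(2)$. It is self-adjoint because $\DD$ is unitary. As $\DD$ commutes with $\hat P=UU^*$,
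\[
\tilde D_r^2=U^*\DD^2U=\frac i\nu\omega,\qquad[\tilde D_r,U^*\hat BU]=U^*[\DD,\hat B]U=0.
\]
By (\ref{E:curv}), $r$ is a Fedosov form.

Let $F$ be a line bundle. It lies in a single $\cG^p$, so the $\iota$-invariant elements of $P_0\cA P_0$ are the series in $y$ and $\nu$. Among them are $r$ and
\begin{equation}\label{E:tau}
\tau(f)=U^*\hat fU=f+O(1).
\end{equation}
Take $G$ from Lemma \ref{L:gauge}. Then $Ef=\sigma(G^{-1}\tau(f)G)$ is a formal differential operator $Id+\nu E_1+\dots$, and is therefore invertible. It follows that $\tau$ maps $C^\infty(M)[[\nu]]$ bijectively onto the algebra of flat sections which are even in $t$. Equation (\ref{E:def}) means that $\tau(f_1\star f_2)=\tau(f_1)\circ\tau(f_2)$. Its unique solution is $f_1\star f_2=E^{-1}(Ef_1\ast_FEf_2)$. It remains to apply Proposition \ref{P:class}.
\end{proof}

Notice that $\star$ does not depend on the choice of $U$.

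\section{Identification of the Toeplitz algebra}\label{S:toep}
In this section $M$ is closed and $L$ is defined globally. We need the following result of Charles \cite[Theorem 1.2]{Ch3}: every eigenvalue of $H_k$ below a fixed bound lies within $O(k^{-1/2})$ of $\Sigma$. It is stated there for $V'=0$, and the term $V'/k$ moves the eigenvalues by $O(k^{-1})$. Consequently $(\lambda-H_k)^{-1}$ is uniformly bounded for $\lambda\in\Gamma$ and large $k$.

Let $\Pi_k$ be the spectral projection of $H_k$ for $[\lambda_-,\lambda_+]$ and let $\cH_k$ be its range. Put $T_k(f)=\Pi_kf\Pi_k$. In the variable $k^{1/2}q$, on a fixed ball, $H_k$ is elliptic with smooth coefficients, uniformly in $x$ and $k$. Summing the interior estimates over a cover with bounded overlaps, we find for each $B\in\cD$ an integer $j$ such that
\begin{equation}\label{E:ell}
\|B_k\psi\|\le C\bigl(\|H_k^j\psi\|+\|\psi\|\bigr).
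\end{equation}
In particular $B_k\Pi_k$ and, by taking adjoints, $\Pi_kB_k$ are uniformly bounded.

Fix a cut-off function $\chi$ with small support, equal to one near zero, and a unit vector in $L_x$. For $v\in\cE_x$ let $\Psi_{x,k}v$ be the section given in the chart $\Phi_x$ by $k^{n/2}\chi(|q|)v(q)$, with $t=k^{-1/2}$. Then $\|\Psi_{x,k}v\|=\|v\|+O(k^{-\infty})$. We say that a family of operators $Q_k$ has the \emph{expansion} $\hat Q\in\cA$ if
\[
Q_k\Psi_{x,k}v\sim\Psi_{x,k}\hat Qv
\]
as an asymptotic series in $k^{-1/2}$ in $L^2$. This is required uniformly for $x\in M$ and for unit vectors $v$ whose polynomial factor has bounded degree. The expansion is unique if it exists, and a product of uniformly bounded families with expansions has the product of these as its expansion.

\begin{lemma}\label{L:exp}
{\rm(a)} The family $\Pi_k$ has the expansion $\hat P$. For $B\in\cD$ the family $\Pi_kB_k\Pi_k$ has the expansion $\hat P\hat B\hat P$.

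{\rm(b)} If $Q_k=Q_k\Pi_k$ has the expansion zero, then $\|Q_k\|=O(k^{-\infty})$.
\end{lemma}
\begin{proof}
(a) By Taylor's formula $B_k$ has the expansion $\hat B$. Let $v_N(\lambda)$ be the series $(\lambda-\hat H)^{-1}v$ truncated modulo $t^N$. Then
\[
(\lambda-H_k)\Psi_{x,k}v_N(\lambda)=\Psi_{x,k}v+O(k^{-N/2})
\]
uniformly on $\Gamma$. Applying $(\lambda-H_k)^{-1}$ and integrating over $\Gamma$ gives the first statement. The second follows, since $\Pi_kB_k$ is uniformly bounded.

(b) For a real radial function $\rho\in L^1(\mathbb R^{2n})$ set
\[
(K_\rho\psi)(x)=k^n\int_{T_xM}\chi(|q|)\rho(k^{1/2}q)\psi_x(q)\,dq.
\]
In a local orthonormal frame and for fixed small $q$, the map $x\mapsto\Phi_x(q)$ is an embedding with Jacobian bounded below. By Minkowski's inequality, $\|K_\rho\|\le C\|\rho\|_{L^1}$.

Suppose that $\rho\ge0$ has integral one and is supported in the ball of radius $\epsilon$. The radial derivative of $\psi_x$ is a covariant derivative of $\psi$. Integrating it along the rays, we get in the same way, for large $k$,
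\[
\|K_\rho\psi-\psi\|\le C\epsilon k^{-1/2}\|\nabla\psi\|\le C'\epsilon\|\psi\|,\qquad\psi\in\cH_k.
\]
Fix $\epsilon$ with $C'\epsilon\le1/4$. Hermite functions are dense in $L^1$, so we can approximate $\rho$ by a real radial function $\rho'(u)=P(u)e^{-|u|^2/4}$, with $P$ a polynomial, so closely that $\|(1-K_{\rho'})\Pi_k\|\le1/2$ for all large $k$. From
\[
Q_k=Q_kK_{\rho'}^*+Q_k\Pi_k(1-K_{\rho'}^*)
\]
we obtain $\|Q_k\|\le2\|Q_kK_{\rho'}^*\|$. But
\[
K_{\rho'}^*\psi=k^{n/2}\int_M\Psi_{x,k}\bigl(\rho'\otimes\psi(x)\bigr)\,dx,
\]
so $\|Q_kK_{\rho'}^*\|=O(k^{-\infty})$ by the assumption.
\end{proof}

Following \cite{Ch2}, where only even operators are used, we define the Toeplitz algebra $\cT$ of the level as the space of families $Q_k\in\End\cH_k$ having an asymptotic expansion in the operator norm
\[
Q_k\sim\sum_{j\ge0}k^{-j/2}\,\Pi_kB_{j,k}\Pi_k,\qquad B_j\in\cD.
\]

\begin{theorem}\label{T:toep}
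For any isolated Landau level, $\cT$ is an algebra, and
\[
\cT/O(k^{-\infty})\cong\bigl(C^\infty(M,\End F)[[t]],\ast_F\bigr).
\]
The isomorphism sends $k^{-1/2}$ to $t$ and $\Pi_kB_k\Pi_k$ to $P_0\hat B^{(0)}P_0+O(t)$. If $F$ is a line bundle and $C_r$ are the coefficients of the product $\star$ of Theorem \ref{T:formal}, then for every $N$
\[
T_k(f_1)T_k(f_2)=\sum_{r<N}k^{-r}T_k\bigl(C_r(f_1,f_2)\bigr)+O(k^{-N}).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{L:exp}, $Q\in\cT$ has the expansion $\hat Q=\sum t^j\hat P\hat B_j\hat P$, which vanishes if and only if $Q_k=O(k^{-\infty})$. The section $U^*\hat QU$ is flat by Theorem \ref{T:formal}, and it determines $\hat Q$. With $G$ from Lemma \ref{L:gauge}, assign to $Q$ the symbol $\sigma(G^{-1}U^*\hat QUG)$. Its leading term is as stated.

The Fock representation is irreducible. Hence the compressions to $F$ of the polynomials in $\eta/t$ of a sufficiently high fixed degree, with coefficients in $\End A$, exhaust $\End F$. This surjective bundle map has a smooth right inverse, and every section of the bundle of polynomials is $\hat B^{(0)}$ for some $B\in\cD$. Thus every section of $\End F$ is the leading term of a symbol. By iteration and Borel summation the symbol map is onto.

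Let $Q,Q'\in\cT$, and choose $Q''\in\cT$ whose symbol is the $\ast_F$-product of their symbols. Then $\hat Q''=\hat Q\hat Q'$, so $Q_kQ'_k-Q''_k=O(k^{-\infty})$ by Lemma \ref{L:exp}. This proves the first statement. The last one follows in the same way from (\ref{E:def}).
\end{proof}

In the Borthwick--Uribe case we see that $\star$ is the Berezin--Toeplitz star-product and that it is equivalent to $\ast$. In particular, the map $f\mapsto T_k(E^{-1}f)$, defined by Borel summation, represents $\ast$ by operators on $\cH_k$ modulo $O(k^{-\infty})$.

The theorem also covers the spin$^c$ Dirac operator $D_k$. By the Lichnerowicz formula $D_k^2/2k$ has the form (\ref{E:lap}), with $A=\Lambda^{0,\bullet}T^*M$ and $V=\deg-n/2$. For the level $0$ the bundle $F=\Lambda^{0,0}\subset\cG^0$ is trivial, and $\cH_k=\ker D_k$ for large $k$ \cite{MM1}. So the star-product of \cite{MM2} is equivalent to $\ast$ as well.

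On a surface with $g_0=g$, $A=\C$ and $V=0$, the $p$-th level has $F\cong(T^{1,0}M)^{\otimes p}$, and its class is $[\omega]+(2p+1)\pi\nu c_1(M)$. Unless the surface is a torus, different levels give inequivalent star-products.

\section{Calculation of the operators $C_r$}\label{S:rec}
We return to an arbitrary $M$ and assume that $F$ is a line bundle. The value of (\ref{E:tau}) at $x$ depends only on $f_x$, so it defines a map $\tau_x:\C[[q,\nu]]\to\C[[y,\nu]]$. We shall calculate this map when $F\subset\cG^0$, as is the case for the Borthwick--Uribe and spin$^c$ quantizations.

We represent series in $y,\eta,\nu$ by their Wick symbols, placing $z,\bar\zeta$ to the left of $\bar z,\zeta$. The symbol of $\hat f$ is $(e^{2\nu\Delta}f_x)(y+\eta)$, with $\Delta$ acting in $q$. Let $\mathfrak h$ be the space of symbols $S_0Id+\nu S_1$, where $S_0$ is a scalar series in $y,\eta$ vanishing to second order at $\eta=0$, and $S_1$ has coefficients in $\End A$. Then $\mathfrak h\subset\nu\cA$, the space $\mathfrak h$ is closed under $\frac i\nu[\cdot,\cdot]$, and $\nu\hat H\in\mathfrak h$.

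\begin{proposition}\label{P:bnf}
If $F\subset\cG^0$, there is a self-adjoint $S\in\mathfrak h$, $S=O(3)$, such that $U=e^{iS/\nu}P_0$ satisfies {\rm(\ref{E:U})}.
\end{proposition}
\begin{proof}
We construct $S$ so that $e^{-\frac i\nu\ad S}(\nu\hat H)$ commutes with $P_0$. Suppose that $S^{(3)},\dots,S^{(m-1)}$ have been found, and let $K=K_0Id+\nu K_1\in\mathfrak h$ be the component of degree $m$ of the Hamiltonian transformed by their sum. Adding $S^{(m)}$ does not change the lower components and replaces $K$ by $K+i[H_0,S^{(m)}]$. This element is self-adjoint, so it suffices to solve
\begin{equation}\label{E:hom}
(H_0-\lambda_0)(1-P_0)S^{(m)}P_0=i(1-P_0)KP_0,
\end{equation}
where $\lambda_0(x)$ is the eigenvalue of $H_0$ on $F_x$.

Let $K_0^+=K_0|_{\zeta=0}$. It vanishes to second order in $\bar\zeta$. On polynomials in $\bar\zeta$ with coefficients in $F$, the operator $H_0-\lambda_0$ acts as $\mathcal N=\sum\mu_j\bar\zeta^j\p/\p\bar\zeta^j$, which is invertible on those without constant term. Put
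\[
S_+=i\,\mathcal N^{-1}K_0^+\,Id+i\nu(H_0-\lambda_0)^{-1}(1-P_0)K_1P_0.
\]
The second term is a polynomial in $y,\bar\zeta,\nu$ with coefficients in $\mathrm{Hom}(F,A)$, and we extend these by zero on $F^\perp\subset A$. Then $S_+\in\mathfrak h$ and $P_0S_+=0$. Hence $S^{(m)}=S_++S_+^*$ solves (\ref{E:hom}).

Now $e^{-iS/\nu}\hat Pe^{iS/\nu}$ is an idempotent which commutes with $P_0$ and has the leading term $P_0$. It is therefore equal to $P_0$.
\end{proof}

In the Borthwick--Uribe case the construction takes the following form. If $g^{jl}(q)$ is the Taylor series of the inverse metric in the chart $\Phi_x$, then
\begin{equation}\label{E:H}
\nu\hat H=\tfrac12\,\omega_{j\alpha}\omega_{l\beta}\;\eta^\alpha\,g^{jl}(y+\eta)\,\eta^\beta,
\end{equation}
where the product is the operator product. Let $K_{m,p}$ be the sum of those monomials in the Wick symbol of
\[
\exp\Bigl(-\frac i\nu\ad\bigl(S^{(3)}+\dots+S^{(m-1)}\bigr)\Bigr)(\nu\hat H)
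\]
which have total degree $m$ and degree $p$ in $\bar\zeta$, and do not contain $\zeta$. Then
\begin{gather}
S^{(m)}=\sum_{p\ge1}\frac ip\bigl(K_{m,p}-\overline{K_{m,p}}\bigr),\qquad m\ge3,\\
\tau_x(f)=\Bigl(e^{-\frac i\nu\ad S}\bigl[(e^{2\nu\Delta}f_x)(y+\eta)\bigr]\Bigr)\Big|_{\eta=0},\\
(f_1\star f_2)(x)=\tau_x^{-1}\bigl(\tau_x(f_1)\circ\tau_x(f_2)\bigr)\big|_{q=0}.\label{E:direct}
\end{gather}
The degree preserving part of $\tau_x$ is $e^{2\nu\Delta}$, so $\tau_x$ is inverted recursively. Each $C_r$ is thus obtained in finitely many algebraic steps from a finite jet of $(\omega,J)$.

To bound the order of $C_r$ we need a formal version of the WKB method. Let $u$ be a finite set of variables of degree one. A \emph{natural operator} is a formal series in $u$, $\nu\p_u$ and $\nu$, where $\nu\p_u$ has degree one. Left and right Wick multiplications are natural. A natural operator of degree $m$ is $t^m$ times a polynomial differential operator in $u/t$. So natural operators act on the ring $\C[[u/t]][[t]]$, which contains $\C[[u,\nu]]$ and the exponentials used below.

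\begin{lemma}\label{L:wkb}
Let $N=N_0Id+\nu N_1=O(3)$, where $N_0$ is a scalar natural operator and $N_1$ is a matrix of natural operators. Let $\phi\in\C[[u]]$, $\phi=O(2)$, and let $a$ be a vector with entries in $\C[[u,\nu]]$. Then
\[
e^{N/\nu}(e^{\phi/\nu}a)=e^{\phi'/\nu}a',
\]
where $\phi'=\phi+O(3)$ and $a'=a+O(1)$ are of the same kind as $\phi$ and $a$.
\end{lemma}
\begin{proof}
We may assume that $N_0=n_0(u,\nu\p_u)$, with the derivatives on the right and with $n_0$ independent of $\nu$. Solve $\dot\phi_\epsilon=n_0(u,\p\phi_\epsilon)$ with $\phi_0=\phi$. This can be done recursively: since $n_0=O(3)$, the component of degree $m$ of the right-hand side involves only components of $\phi_\epsilon$ of lower degree. Then
\[
e^{-\phi_\epsilon/\nu}Ne^{\phi_\epsilon/\nu}=\dot\phi_\epsilon+\nu Z_\epsilon,
\]
where $Z_\epsilon$ preserves the vectors over $\C[[u,\nu]]$ and raises the degree. Solve $\dot a_\epsilon=Z_\epsilon a_\epsilon$ with $a_0=a$. Now $v=e^{\phi_\epsilon/\nu}a_\epsilon$ satisfies $\dot v=\nu^{-1}Nv$. The solution of this equation is determined by its initial value, because $\nu^{-1}N$ is divisible by $t$.
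\end{proof}

\begin{theorem}\label{T:nat}
Let $F$ be a line bundle. The star-product $\star$ is natural if and only if $F\subset\cG^0$. In that case $C_r$ has order exactly $r$ in each argument, at every point.
\end{theorem}
\begin{proof}
Suppose that $F\subset\cG^0$. Let $\xi$ be a formal covector of degree one, and apply $\tau_x$ to $e^{\xi\cdot q/\nu}$ coefficientwise in $\xi$. The Wick symbol of this exponential is $\exp\frac1\nu\bigl(\xi\cdot(y+\eta)+\frac12|\xi|^2\bigr)$. Use Lemma \ref{L:wkb} with $u=(y,\eta,\xi)$ and $N=-i\ad S$, then set $\eta=0$ and compress to $F$. We obtain
\[
\tau_x(e^{\xi\cdot q/\nu})=e^{\phi/\nu}a,\qquad\phi=\xi\cdot y+\tfrac12|\xi|^2+O(3),\quad a=1+O(1).
\]
For $c\in\C[[q,\xi,\nu]]$ define $\kappa(c)$ by $\tau_x(c\,e^{\xi\cdot q/\nu})=\kappa(c)\,e^{\phi/\nu}a$. Multiplication of $e^{\xi\cdot q/\nu}$ by $q$ is the same as application of $\nu\p_\xi$, so
\[
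\kappa(\nu^l\xi^\beta q^\alpha)=\nu^l\xi^\beta a^{-1}(\nu\p_\xi+\p_\xi\phi)^\alpha a.
\]
This is $\nu^l\xi^\beta y^\alpha$, plus terms of the same total degree and of lower degree in $y$, plus terms of higher total degree. Hence $\kappa$ is a bijection onto $\C[[y,\xi,\nu]]$.

Left multiplication by $\tau_x(f_1)$ is natural, so it multiplies $e^{\phi/\nu}a$ by an element of $\C[[y,\xi,\nu]]$. Write this element as $\kappa(c)$. Comparing the coefficients of the powers of $\xi$, we get
\[
\tau_x(f_1)\circ\tau_x(f_2)=\tau_x\bigl(c(q,\nu\p_q,\nu)(f_2)_x\bigr)
\]
for all $f_2$, with the derivatives in $c$ on the right. By (\ref{E:direct}), which holds for any line bundle $F$, the operator $C_r$ has order at most $r$ in $f_2$. Right multiplication gives the same bound in $f_1$.

Now let $F$ be any line bundle. In coordinates diagonalizing $H_0$, the line $F_x$ is spanned by a monomial $\bar\zeta^\alpha$ times a vector of $A_x$. The degree preserving part of $\tau_x$ is $f_x\mapsto P_0f_x(y+\eta)P_0$. It sends $e^{\xi\cdot q}$ to
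\[
\ell(\xi)\,e^{\nu|\xi|^2/2}e^{\xi\cdot y},\qquad\ell(\xi)=\prod_jL_{\alpha_j}\bigl(-\nu|\xi_{(j)}|^2/2\bigr),
\]
where $L_m$ is the Laguerre polynomial and $\xi_{(j)}$ is the component of $\xi$ along the $j$-th complex line. In particular $\tau_x$ is invertible, which justifies (\ref{E:direct}). The terms of total order $2r$ in the operators $C_r$ at $x$ are determined by this part of $\tau_x$. Their generating function is
\begin{equation}\label{E:top}
\frac{\ell(\xi)\ell(\xi')}{\ell(\xi+\xi')}\exp\Bigl(\frac\nu2(i\omega^{jl}-g^{jl})\xi_j\xi'_l\Bigr).
\end{equation}
For $\alpha=0$ this shows that the order $r$ is attained. For $\alpha\ne0$ the coefficient of $\nu^2$ in $\log\ell$ is the nonzero quartic form $-\frac1{16}\sum\alpha_j(\alpha_j+1)|\xi_{(j)}|^4$. Then the coefficient of $\nu^2$ in (\ref{E:top}) has a nonzero part of degree three in $\xi$, and $\star$ is not natural.
\end{proof}

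The coefficient of $\nu$ in (\ref{E:top}) agrees with the formulas for $C_1$ in \cite{Ch2}.

\section{The product of covariant symbols}\label{S:ber}
In this section we consider the Borthwick--Uribe case on a closed manifold. The covariant symbol of $Q_k\in\End\cH_k$ is the quotient $Q_k(x,x)/\Pi_k(x,x)$ of the Schwartz kernels on the diagonal.

\begin{theorem}\label{T:ber}
The covariant symbol of $T_k(f)$ has an asymptotic expansion $If$, where $I=Id+\nu I_1+\dots$ is a formal differential operator and $\nu=1/k$. The product of covariant symbols, $I(I^{-1}f_1\star I^{-1}f_2)$, is the Fedosov star-product defined by the solution of
\[
\delta r=T+R+\nabla r-\frac i\nu r\circ r,\qquad\delta^{-1}r=s+\bar s,
\]
where $s=O(3)$ is a section of $W$ which depends only on $z$ and $\nu$. The series $s$ is calculated recursively from the jets of $(\omega,J)$.
\end{theorem}
\begin{proof}
Take $U=e^{iS/\nu}P_0$ from Proposition \ref{P:bnf}. The functional $v\mapsto v(0)$ on $\cE_x=\C[z/t,\bar\zeta/t]$ is the inner product with a formal series $d$. This series is annihilated by $q=y+\eta$, that is, by $z+\nu\p_{\bar\zeta}$ and $\bar\zeta+\nu\p_z$. Hence $d$ is a nonzero multiple of $e^{-z\cdot\bar\zeta/\nu}$. Apply Lemma \ref{L:wkb} to $e^{-iS/\nu}d$, set $\bar\zeta=0$, and absorb the logarithm of the amplitude in the phase. We find that $v_0=U^*d$ has the form
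\begin{equation}\label{E:coh}
v_0=c\,e^{\phi(z,\nu)/\nu}\in\cF[[t]],\qquad\phi=O(3),\quad\phi(0,\nu)=0,
\end{equation}
where $c$ is an invertible series in $\nu$.

Next we relate $v_0$ to the coherent state $e_x=\Pi_k(\cdot,x)$. By \cite[Theorem 1.4]{Ch3}, the kernel of $\Pi_k$ is $O(k^{-\infty})$ off the diagonal. Near the diagonal, in any fixed coordinates and in the radial frame of $L$, the function $k^{-n}\Pi_k(x+\xi,x)$ has a uniform expansion in powers of $k^{-1/2}$, whose coefficients are $e^{-k|\xi|^2/4}$ times polynomials in $k^{1/2}\xi$. The passage to our chart is tangent to the identity and changes the frame of $L$ by a phase $O(|q|^3)$. By Taylor's formula it preserves the form of the expansion. Thus $k^{-n/2}e_x\sim\Psi_{x,k}v_1$ for some $v_1\in\cE_x[[t]]$.

The expansion $\Pi_k\Psi_{x,k}v\sim\Psi_{x,k}\hat Pv$ remains valid after applying any power of $H_k$, because $\hat H$ commutes with $\hat P$. By (\ref{E:ell}) and the Sobolev inequality it holds pointwise. Evaluating it at $x$ gives $\langle v,v_1\rangle=(\hat Pv)(0)$ for all $v$, so $v_1=\hat Pd=Uv_0$. The covariant symbol of $T_k(f)$ is $\langle fe_x,e_x\rangle/\|e_x\|^2$. It therefore has the expansion
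\begin{equation}\label{E:I}
If=\langle\tau(f)v_0,v_0\rangle/\langle v_0,v_0\rangle.
\end{equation}

The right-hand side of (\ref{E:I}) does not change if we replace $v_0$, $\tau(f)$ and $\tilde D_r$ by $G^{-1}v_0$, $G^{-1}\tau(f)G$ and $G^{-1}\tilde D_rG$, where $G=e^{iS'/\nu}$ and $S'=O(3)$ is a real series in $y$ and $\nu$. We make two sequences of such transformations.

Suppose that $\phi=O(m)$ in (\ref{E:coh}), and take $S'=-i\bigl(\phi^{(m)}-\overline{\phi^{(m)}}\bigr)$. Since $\overline{\phi^{(m)}}$ annihilates $1$, we get $G^{-1}v_0=c\,(1+O(t^{m-1}))$. By Lemma \ref{L:wkb} this vector is again of the form (\ref{E:coh}), now with $\phi=O(m+1)$. In the limit $v_0=c\cdot1$.

Then, for $m=3,4,\dots$, let $-S'$ be the sum of the monomials of $(\delta^{-1}r)^{(m)}$ which contain both $z$ and $\bar z$. This $S'$ is real because $r$ is, and it annihilates $v_0$. By Lemma \ref{L:gauge}, in the limit $\delta^{-1}r$ has no such monomials. Being real, it equals $s+\bar s$, with $s$ as in the statement. All the steps are algebraic in the jets at $x$.

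Now (\ref{E:I}) reads $If=\sigma(\tau(f))$. Thus $I$ is a formal differential operator, $\tau(f)$ is the flat section with symbol $If$, and
\[
I(f_1\star f_2)=\sigma\bigl(\tau(f_1)\circ\tau(f_2)\bigr).\qedhere
\]
\end{proof}

The series $s$ cannot be omitted in general. On a K\"ahler manifold the normalization $s=0$ gives the product of Bordemann and Waldmann \cite{BW}, which corresponds to the trivial deformation of the K\"ahler form \cite{K1}. The deformation corresponding to the covariant symbols contains $\p\bar\p\log\Pi_k(x,x)$ \cite{KS1}, and it is nontrivial when the scalar curvature is not constant.

\end{document}
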